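\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Best rational approximation in $L^p$]{Strong asymptotics of best rational approximation in $L^p$ and extremal problems with varying measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the strong asymptotics, including the constant, of the error of best rational approximation of $x^\alpha$ in $L^p[0,1]$ for every $0<p<\infty$. We do the same for $|x|^\alpha$ and $|x|^\alpha\sgn x$ in $L^p[-1,1]$, $1\le p<\infty$. The order of these errors goes back to Vyacheslavov, and the constant in the uniform norm is due to Stahl. The results follow from a theorem on Markov functions under Szeg\H{o}'s condition. The poles and the interpolation nodes of the approximants solve two interlinked extremal problems with varying measures, and the proof consists in separating these problems.
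\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rational approximation in integral norms}
Let $\mathcal R_n$ be the set of quotients of complex polynomials of degree at most $n$. For a function $f$ in a space $X$ put
\[
R_n(f;X):=\inf_{r\in\mathcal R_n}\|f-r\|_X .
\]
We write $R_n^{\R}(f;X)$ when only real coefficients are allowed. As usual, $u_n\sim v_n$ means that $u_n/v_n\to1$, and $u_n\asymp v_n$ means that this ratio stays between two positive constants.

Newman \cite{New} discovered that rational approximants of $|x|$ converge at a root-exponential rate. Vyacheslavov \cite{V1} found the exact order for $\sgn x$ and its primitives in $L^p[-1,1]$. For instance,
\begin{equation}\label{order}
R_n^\R(|x|;L^p[-1,1])\asymp n^{1/(2p)}e^{-\pi\sqrt{(1+1/p)n}},\qquad 1\le p\le\infty .
\end{equation}
In \cite{V2} he obtained the corresponding two-sided estimates for $x^\alpha$ in $L^p[0,1]$, with $\alpha$ a proper fraction and $1\le p\le\infty$. See also Ganelius \cite{Gan} for the uniform norm, Andersson \cite{And} for more general functions in integral norms, and Mardvilko \cite{Mar} for recent order estimates in the uniform norm. For $p=\infty$ the problem was completed by Stahl \cite{St1,St2}, who proved that
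\begin{equation}\label{stahl}
R_n^\R(x^\alpha;C[0,1])\sim 4^{1+\alpha}|\sin\pi\alpha|\,e^{-2\pi\sqrt{\alpha n}},\qquad \alpha>0,\ \alpha\notin\Z .
\end{equation}
His proof starts from the equioscillation of the error, which is not available for $p<\infty$. As far as we know, for no finite $p$ has it been shown that the ratio of the two sides of \eqref{order}, or its analogue for $x^\alpha$, has a limit. Strong asymptotics in an integral norm are known for Markov functions in $L^2$ of the unit circle \cite{BSW,Yat}, but there the singularities stay away from the set of approximation.

Our purpose is to prove that these limits exist and to compute them. Set
\[
\kappa_p:=\left(\frac1{2\pi}\int_0^{2\pi}|1+e^{i\theta}|^p\,d\theta\right)^{1/p}
=\left(\frac{\Gamma(p+1)}{\Gamma(p/2+1)^2}\right)^{1/p}.
\]

\begin{theorem}\label{th:power}
Let $0<p<\infty$, $\alpha>-1/p$, and $\beta=\alpha+1/p$. If $\alpha\notin\Z$, then
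\begin{equation}\label{main1}
R_n(x^\alpha;L^p[0,1])\sim 2\cdot4^{\beta}\kappa_p\,|\sin\pi\alpha|\left(2\pi\sqrt{n/\beta}\right)^{1/p}e^{-2\pi\sqrt{\beta n}} .
\end{equation}
If $\alpha\in\Z$, the formula holds for $x^\alpha\log x$ with $\pi$ in place of $|\sin\pi\alpha|$. The same is true for $R_n^\R$.
\end{theorem}

\begin{theorem}\label{th:abs}
Let $1\le p<\infty$, $\alpha>-1/p$, and $\beta=\alpha+1/p$. Let $j\in\{0,1\}$ and assume that $(\alpha-j)/2\notin\Z$. Then
\[
R_n^\R\big(|x|^\alpha(\sgn x)^j;L^p[-1,1]\big)\sim 2^{1+\beta}\kappa_p\left|\sin\frac{\pi(\alpha-j)}2\right|\left(2\pi\sqrt{n/\beta}\right)^{1/p}e^{-\pi\sqrt{\beta n}} .
\]
\end{theorem}

For example,
\[
R_n^\R(|x|;L^2[-1,1])\sim 8\sqrt{2\pi}\,(2n/3)^{1/4}e^{-\pi\sqrt{3n/2}},\qquad
R_n^\R(\sgn x;L^1[-1,1])\sim32\sqrt n\,e^{-\pi\sqrt n}.
\]
Since $\kappa_p\to2$ as $p\to\infty$, the formal limit of \eqref{main1} is \eqref{stahl}, which we do not use. On $[-1,1]$ we make no claim for $p<1$ or for complex approximants.

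Both theorems come from a result on Markov functions. Let $\mu$ be a positive Borel measure on $(0,\infty)$ with $\int d\mu(t)/(1+t)<\infty$, and put
\[
\widehat\mu(x):=\int\frac{d\mu(t)}{x+t}.
\]
Let $\sigma$ be a finite positive Borel measure on $(0,1]$. Denote by $\mu'$ and $\sigma'$ the densities of the absolutely continuous parts. We impose two conditions.
\begin{itemize}
\item[i)] Both measures are absolutely continuous near the origin, and there
\[
\mu'(t)=(c+o(1))\,t^{\alpha},\qquad \sigma'(x)=(d+o(1))\,x^{p\gamma-1},\qquad t,x\to0,
\]
where $c,d,\gamma>0$, $\alpha>-1$, and $\beta:=\alpha+\gamma>0$.
\item[ii)] Both measures satisfy Szeg\H{o}'s condition:
\[
\int_0^\infty\frac{\log\mu'(t)\,dt}{\sqrt t\,(1+t)}>-\infty,\qquad
\int_0^1\frac{\log\sigma'(x)\,dx}{\sqrt{x(1-x)}}>-\infty .
\]
\end{itemize}
Singular parts are allowed away from the origin.

\begin{theorem}\label{th:markov}
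Let $0<p<\infty$, assume i) and ii), and put $L=2\pi\sqrt{n/\beta}$. Then
\[
R_n(\widehat\mu;L^p(\sigma))\sim 2\pi c\,d^{1/p}\,4^\beta\kappa_p\,L^{1/p}e^{-\beta L}.
\]
This rate and constant are attained by the real multipoint Pad\'e approximants of type $(n-1,n)$ which interpolate $\widehat\mu$ at the points
\begin{equation}\label{nodes}
\cosh^{-2}(s_j/2),\qquad s_j=L-\pi\sqrt{(2j-1)/\beta},\qquad j=1,\dots,2n .
\end{equation}
\end{theorem}

Nodes with square-root spacing on a logarithmic scale already appear in \cite{Gan,V2}. For the constant, their exact position relative to the endpoint $x=1$ matters.

\subsection{Extremal problems with varying measures}
A \emph{node system} is a finite sequence $\ba=(a_1,\dots,a_N)$ of non-negative numbers. We associate with it
\[
H_\ba(y):=\prod_{j}(y+a_j),\qquad B_\ba(y):=\frac{H_\ba(-y)}{H_\ba(y)},\qquad
w_\ba(z):=\prod_j(a_j^2-z),
\]
and $\Lambda(\ba):=\sum_j\min(a_j,1/a_j)$, where a node at $0$ contributes $0$. Thus $B_\ba$ is a Blaschke product of the right half-plane, and
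\begin{equation}\label{wH}
w_\ba(y^2)=H_\ba(y)^2B_\ba(y),\qquad w_\ba(-\tau^2)=|H_\ba(i\tau)|^2,\quad \tau\in\R .
\end{equation}
Let $d\omega(\tau):=d\tau/(\pi(1+\tau^2))$ on $\R$. For $W\ge0$ with $\log W\in L^1(\omega)$ put $\sG(W):=\exp\int\log W\,d\omega$. If $Q$ is a real polynomial of any degree with $Q(1)\ne0$, define
\[
\varphi(y):=\frac{Q(y^2)}{H_\ba(y)},\qquad
K_p(\ba,Q,W):=\frac{\left(\int|\varphi(i\tau)|^pW(\tau)^p\,d\omega(\tau)\right)^{1/p}}{|\varphi(1)|\,\sG(W)} .
\]

\begin{theorem}\label{th:lower}
Let $0<p<\infty$. We always have $K_p(\ba,Q,W)\ge1$. If $\Lambda(\ba_k)\to\infty$ and $\log(W_k/\sG(W_k))$ converges in $L^1(\omega)$, then
\[
\liminf_k K_p(\ba_k,Q_k,W_k)\ge\kappa_p
\]
for arbitrary real polynomials $Q_k$ with $Q_k(1)\neq0$.
\end{theorem}

We need an estimate in the opposite direction only for $p=2$. We say that $(\ba_k)$ \emph{accumulates at $1$} if, for every neighborhood of $1$, the number of nodes of $\ba_k$ in it tends to infinity.

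\begin{theorem}\label{th:upper}
Let $\alpha>-1$ and let $m>\alpha+1$ be an integer. Let $\mu_k$ be positive measures on $(0,\infty)$ such that $(1+t)^{-m}d\mu_k(t)\to(1+t)^{-m}t^\alpha dt$ in total variation. Suppose that $\ba_k$ has $N_k$ nodes and that $(\ba_k)$ accumulates at $1$. Then there are real polynomials $Q_k$, $\deg Q_k\le N_k/2$, with
\[
\limsup_k\ \frac{H_{\ba_k}(1)^2}{Q_k(1)^2}\int\frac{Q_k(-t)^2\,d\mu_k(t)}{w_{\ba_k}(-t)(1+t)}\le2\pi .
\]
\end{theorem}

For $p=2$ these statements are variants of the Szeg\H{o} theorem for varying measures of de la Calle Ysern and L\'opez Lagomasino \cite{CL}; see also \cite{St3} and \cite[Section 2]{GL}. A related $L^p$ problem on the circle is treated in \cite{BM}. The proof of Theorem \ref{th:lower} adapts Arestov's way of passing from the Mahler measure to all $L^p$ norms \cite{Ar1,Ar2}, and this is what lets us include $p<1$.

\subsection{Plan of the proof and structure of the paper}
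Suppose that $P/q$ interpolates $\widehat\mu$ at the zeros of $w=w_\ba$. Then $q$ is orthogonal with respect to the varying measure $d\mu/w$. To make the error small in $L^p(\sigma)$, the polynomial $w$ should in turn be extremal for a varying weight which involves $q$. So each polynomial enters the measure of the other.

Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL}, building on Aptekarev \cite{Apt}, treated such a pair in their study of Cauchy biorthogonal polynomials. They unlink the two relations and apply to each one a Szeg\H{o} theorem for varying measures. They construct polynomials with prescribed asymptotic behavior, and identify the limit as a fixed point of a boundary value problem. We take this scheme from them, with three changes.

First, our two intervals touch, so the Szeg\H{o} theorems are applied at each scale $x\to0$ and the results are then averaged. Second, the limiting equation can be solved explicitly. Third, we replace the fixed point theorems by inequalities. The main one is Proposition \ref{pr:dom}, which bounds the error of an \emph{arbitrary} rational function from below, pointwise, by an expression of interpolation type. Thanks to it we need no information about best approximants, not even their existence.

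Section 2 contains the proofs of Theorems \ref{th:lower} and \ref{th:upper} and their application to multipoint Pad\'e approximation. In Section 3 we prove Theorem \ref{th:markov} and deduce Theorems \ref{th:power} and \ref{th:abs}. The lower estimate uses Theorem \ref{th:lower} twice: with exponent $2$ for the poles, and with exponent $p$ for the nodes. This accounts for the factors $2=\kappa_2^2$ and $\kappa_p$ in the constant.

\section{Strong asymptotics of extremal problems with varying measures}

\subsection{The Szeg\H{o} function}
The map $\zeta=(1-y)/(1+y)$ takes the right half-plane onto the unit disk and $y=1$ to $\zeta=0$. It takes $\omega$, placed on the imaginary axis by $y=i\tau$, to normalized arc length. Through this map we use the following classical facts \cite{Gar}.
\begin{itemize}
\item The Smirnov class $N^+$ is an algebra. It contains $H^\infty$, the outer functions, and the rational functions with no poles in $\re y>0$. For $F\in N^+$,
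\begin{equation}\label{jensen}
\log|F(1)|\le\int\log|F|\,d\omega .
\end{equation}
Equality holds for outer functions, and in particular for rational functions with no zeros or poles in $\re y>0$.
\item (Kolmogorov) If real functions $u_k$ converge in $L^1(\omega)$, their harmonic conjugates $\widetilde u_k$, normalized to vanish at $y=1$, converge in measure.
\item (Szeg\H{o}) If $0\le V\in L^1(\omega)$ and $\log V\in L^1(\omega)$, then the infimum of $\int|\Pi(\zeta)|^2V\,d\omega$ over polynomials with $\Pi(0)=1$ equals $\sG(V)$. If $V$ is even, real polynomials suffice, by convexity.
\end{itemize}
The Szeg\H{o} function of a weight $W$ is the outer function $O$ with $O(1)=1$ and boundary values $e^{u+i\widetilde u}$, where $u=\log(W/\sG(W))$.

We have $|a-y|^2=|a+y|^2-4a\re y$ and $a/|a+y|^2\ge\min(a,1/a)/(1+|y|)^2$. Hence
\[
|B_\ba(y)|^2\le\exp\left(-\frac{4\Lambda(\ba)\re y}{(1+|y|)^2}\right),\qquad \re y>0 .
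\]
So if $\Lambda(\ba_k)\to\infty$, then $B_{\ba_k}\to0$ locally uniformly, and each of its Taylor coefficients in the variable $\zeta$ tends to $0$. Since $|B_{\ba_k}|=1$ on the boundary, it follows that
\begin{equation}\label{weak}
\int B_{\ba_k}F\,d\omega\to0\qquad\text{for every }F\in L^1(\omega).
\end{equation}

\subsection{Proof of Theorem \ref{th:lower}}
Put $F:=\varphi O/\varphi(1)$. Then $F\in N^+$, $F(1)=1$, and $K_p^p=\int|F|^pd\omega$. Jensen's inequality and \eqref{jensen} give $K_p\ge1$.

Now consider the sequences in the statement. Since $Q_k$ is real, $\varphi_k=B_{\ba_k}\overline{\varphi_k}$ on the imaginary axis. Therefore
\begin{equation}\label{selfinv}
F_k=Z_k\overline{F_k},\qquad Z_k:=B_{\ba_k}e^{2i\widetilde u_k},\qquad |Z_k|=1 .
\end{equation}
We claim that there are $A_k\in H^\infty$ with
\[
A_k(1)=0,\qquad \eta_k:=\|Z_k-A_k\|_{L^1(\omega)}\to0 .
\]
By Kolmogorov's theorem, $e^{2i\widetilde u_k}$ converges in $L^1(\omega)$. Approximate the limit in $L^1(\omega)$, within $\epsilon$, by a trigonometric polynomial $T$ in $\zeta$. The product $B_{\ba_k}T$ has a bounded number of Fourier terms of index $\le0$, and each of them tends to $0$. Removing these terms leaves a bounded analytic function which vanishes at $y=1$. As $\epsilon$ is arbitrary, the claim follows.

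For $\delta>0$ let $\log_\delta z:=\log\max(|z|,\delta)$. This function is Lipschitz with constant $1/\delta$, and it equals the mean of $\log|z+\delta e^{i\psi}|$ over $\psi$. Fix $\lambda\in\C$. By \eqref{jensen},
\[
\int\log_\delta(F_k+\lambda)\,d\omega\ge\log|1+\lambda| .
\]
By \eqref{selfinv} we have $|F_k+\lambda|=|F_k+\overline\lambda Z_k|$ on the boundary. So \eqref{jensen}, applied to $F_k+\overline\lambda A_k$, also gives
\[
\int\log_\delta(F_k+\lambda)\,d\omega\ge\int\log_\delta(F_k+\overline\lambda A_k)\,d\omega-\frac{|\lambda|\eta_k}\delta\ge-\frac{|\lambda|\eta_k}\delta .
\]
Together, the two bounds show that
\begin{equation}\label{two}
\int\log_\delta(F_k+\lambda)\,d\omega\ge\log^+|1+\lambda|-|\lambda|\eta_k/\delta .
\end{equation}

Average \eqref{two} over the circle $|\lambda|=R$. On the left, the mean of $\log_\delta(z+\lambda)$ is the mean over $\psi$ of $\log\max(|z+\delta e^{i\psi}|,R)$, which is at most $\log\max(|z|,R)+\delta/R$. On the right, the mean of $\log^+|1+\lambda|$ is the mean over $\theta$ of $\log\max(|1+e^{i\theta}|,R)$, since both equal the double mean of $\log|1+e^{i\theta}+\lambda|$. Subtract $\log R$, let $k\to\infty$, and then let $\delta\to0$. We obtain
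\[
\liminf_k\int\log^+\frac{|F_k|}R\,d\omega\ge\frac1{2\pi}\int_0^{2\pi}\log^+\frac{|1+e^{i\theta}|}R\,d\theta,\qquad R>0 .
\]
Finally, $|z|^p=p^2\int_0^\infty\log^+(|z|/R)R^{p-1}dR$. Fatou's lemma in $R$ gives $\liminf_k\int|F_k|^pd\omega\ge\kappa_p^p$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:upper}}
Fix $\epsilon>0$. The even weight $V(\tau)=|2/(1+i\tau)|^{2m}|\tau|^{2\alpha+1}$ belongs to $L^1(\omega)$, and $\sG(V)=1$. By Szeg\H{o}'s theorem there is a real polynomial $\Pi$ such that $h(y):=(2/(1+y))^m\Pi(\zeta)$ satisfies
\[
h(1)=1,\qquad\int|h(i\tau)|^2|\tau|^{2\alpha+1}d\omega(\tau)\le1+\epsilon .
\]
Write $h(y)=P(y)/(1+y)^{m'}$, where $P$ is real and $\deg P\le m'-m$.

Split $\ba_k$ into the $m'$ nodes nearest to $1$, which tend to $1$, and the remaining nodes. Write accordingly $H_{\ba_k}=H_k^\circ H_k^*$, and let $B_k^*$ be the Blaschke product of the remaining nodes. Define
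\[
h_k:=P/H_k^\circ,\qquad Q_k(y^2):=P(y)H_k^*(y)+P(-y)H_k^*(-y).
\]
Then $\deg Q_k\le N_k/2$ and
\[
\frac{Q_k(y^2)}{H_{\ba_k}(y)}=h_k(y)+\frac{P(-y)B_k^*(y)}{H_k^\circ(y)}=h_k(y)+h_k(-y)B_{\ba_k}(y).
\]
The middle expression shows that $Q_k(1)/H_{\ba_k}(1)\to1$, because $B_k^*(1)\to0$.

On the imaginary axis we have $h_k(-y)=\overline{h_k(y)}$ and $|h(i\tau)|^2\le C(1+\tau^2)^{-m}$. Also $h_k=(1+o(1))h$ there, uniformly. Use \eqref{wH}, the convergence of $\mu_k$, and the substitution $t=\tau^2$ to get
\begin{align*}
\int\frac{Q_k(-t)^2\,d\mu_k(t)}{w_{\ba_k}(-t)(1+t)}
&=\pi\int|h+\overline hB_{\ba_k}|^2\,|\tau|^{2\alpha+1}d\omega+o(1)\\
&=2\pi\int\left(|h|^2+\re\big(\overline h^{\,2}B_{\ba_k}\big)\right)|\tau|^{2\alpha+1}d\omega+o(1).
\end{align*}
By \eqref{weak}, the upper limit is at most $2\pi(1+\epsilon)$. A diagonal choice as $\epsilon\to0$ completes the proof. \hfill$\Box$

\subsection{Application to multipoint Pad\'e approximation}
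From now on $\mu$ and $\sigma$ satisfy i) and ii). For $x>0$ and a real polynomial $Q$ with $Q(x)\ne0$, put
\begin{equation}\label{defE}
\cE(\ba,Q;x):=\frac{|w_\ba(x)|}{Q(x)^2}\int\frac{Q(-t)^2\,d\mu(t)}{w_\ba(-t)(x+t)} .
\end{equation}
The next lemma is known. It is Gonchar's error formula \cite{Gon} in the extremal form used in \cite[Section 2.1]{BBL}. We include the short proof.

\begin{lemma}\label{le:pade}
Let $\ba$ consist of $2n$ positive nodes. There is a real rational function $r$ of type $(n-1,n)$ which interpolates $\widehat\mu$ at the points $a_j^2$ and satisfies
\[
|\widehat\mu(x)-r(x)|\le\cE(\ba,Q;x)
\]
for all $x>0$ and all real $Q$ with $\deg Q\le n$ and $Q(x)\ne0$.
\end{lemma}

\begin{proof}
Write $w=w_\ba$. The measure $d\mu(t)/w(-t)$ has finite moments up to order $2n-1$. So there is a monic real $q$ of degree $n$ such that $q(-t)$ is orthogonal, in this measure, to all polynomials of lower degree. Define the polynomial
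\[
P(z):=\int\frac{q(z)w(-t)-w(z)q(-t)}{z+t}\,\frac{d\mu(t)}{w(-t)} .
\]
Then $\widehat\mu q-P=wI$, where by orthogonality
\[
I(z):=\int\frac{q(-t)\,d\mu(t)}{w(-t)(z+t)}=\frac1{z^n}\int\frac{(-t)^nq(-t)\,d\mu(t)}{w(-t)(z+t)}=o(z^{-n}),\qquad z\to+\infty .
\]
Hence $\deg P\le n-1$.

Fix $x>0$ and let $d\lambda(t)=d\mu(t)/(w(-t)(x+t))$. Orthogonality gives $\int q(-t)Q(-t)\,d\lambda=Q(x)I(x)$ whenever $\deg Q\le n$. The choice $Q=q$ shows that $q(x)I(x)=\int q(-t)^2d\lambda>0$. The Cauchy--Schwarz inequality then yields
\[
0<\frac{I(x)}{q(x)}\le\frac1{Q(x)^{2}}\int Q(-t)^2d\lambda .
\]
So $r=P/q$ has the required properties.
\end{proof}

The modulus of the Szeg\H{o} function of $\mu$ on the positive axis enters through
\[
S(x):=\exp\int\log\mu'(x\tau^2)\,d\omega(\tau)=\exp\left(\frac1\pi\int_0^\infty\log\mu'(t)\,\sqrt{\frac xt}\,\frac{dt}{x+t}\right).
\]
The integral converges absolutely, by i), ii), and the bound $\log^+\mu'\le\log(1+t)+\mu'/(1+t)$. So $S$ is positive and continuous.

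Let $\chi(t)=\log(\mu'(t)/(ct^\alpha))$. For each $t_1>0$,
\begin{equation}\label{chi}
\int|\chi(x\tau^2)|\,d\omega(\tau)\le\sup_{t<t_1}|\chi(t)|+\frac{\sqrt x}\pi\int_{t_1}^\infty|\chi(t)|\,t^{-3/2}dt .
\end{equation}
Hence the left side tends to $0$ as $x\to0$. Since $\int\log|\tau|\,d\omega=0$, we get
\begin{equation}\label{Sasym}
S(x)=(c+o(1))x^\alpha,\qquad x\to0 .
\end{equation}

\begin{corollary}\label{co:local}
\begin{itemize}
\item[(a)] We always have $\cE(\ba,Q;x)\ge\pi S(x)|B_\ba(\sqrt x)|$.
\item[(b)] If $x_k\to0$ and $\Lambda(\ba_k/\sqrt{x_k})\to\infty$, then for any real $Q_k$ with $Q_k(x_k)\ne0$,
\[
\cE(\ba_k,Q_k;x_k)\ge(2-o(1))\,\pi S(x_k)|B_{\ba_k}(\sqrt{x_k})| .
\]
\item[(c)] If $x_k\to0$, $\ba_k$ has $N_k$ nodes, and $(\ba_k/\sqrt{x_k})$ accumulates at $1$, then there are real $Q_k$ with $\deg Q_k\le N_k/2$ such that
\[
\cE(\ba_k,Q_k;x_k)\le(2+o(1))\,\pi c\,x_k^\alpha|B_{\ba_k}(\sqrt{x_k})| .
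\]
\end{itemize}
\end{corollary}

\begin{proof}
Discard the singular part of $\mu$ in \eqref{defE} and substitute $t=x\tau^2$. With $W_x(\tau)^2=|\tau|\mu'(x\tau^2)$ we have $\sG(W_x)^2=S(x)$, and \eqref{wH} gives
\[
\cE(\ba,Q;x)\ge\pi S(x)|B_\ba(\sqrt x)|\;K_2\big(\ba/\sqrt x,\,Q(x\,\cdot),\,W_x\big)^2 .
\]
By \eqref{chi}, $\log(W_x/\sG(W_x))\to(\alpha+\frac12)\log|\tau|$ in $L^1(\omega)$ as $x\to0$. Since $\kappa_2^2=2$, Theorem \ref{th:lower} gives (a) and (b).

For (c), put $\mu_k(E)=\mu(x_kE)/(cx_k^{\alpha+1})$ and take an integer $m>\alpha+1$. Choose $t_1$ so that $\mu$ is absolutely continuous on $(0,t_1)$, with $\mu'(t)\le2ct^\alpha$ there. On $(0,t_1/x_k)$ the density of $\mu_k$ is at most $2t^\alpha$, and it tends pointwise to $t^\alpha$. Moreover,
\[
\int_{[t_1/x_k,\infty)}\frac{d\mu_k(t)}{(1+t)^m}\le\frac{x_k^{m-\alpha-1}}c\int_{[t_1,\infty)}\frac{d\mu(t)}{t^m}\to0 .
\]
So Theorem \ref{th:upper} applies to $\mu_k$ and $\ba_k/\sqrt{x_k}$. Replacing $t$ by $x_kt$ in \eqref{defE} gives (c).
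\end{proof}

\section{Best rational approximation of Markov functions}

\subsection{Unlinking the poles and the nodes}
Lemma \ref{le:pade} has a converse which holds for arbitrary rational functions. Its proof uses a discrete form of the factorization of generalized Nevanlinna functions \cite{DLLS}, together with Newman's device \cite{New} of replacing zeros by their moduli.

\begin{proposition}\label{pr:dom}
Let $P$ and $D\not\equiv0$ be real polynomials of degree at most $N$, with $D\ge0$ on $(-\infty,1]$. There is a node system $\ba\in[0,1]^{N+1}$ with the following property. For every $x\in(0,1)$ with $D(x)\ne0$ there is a real polynomial $Q$, $Q(x)=1$, such that
\[
|\widehat\mu(x)-P(x)/D(x)|\ge\cE(\ba,Q;x).
\]
\end{proposition}

\begin{proof}
First let $\mu_*=\sum_{i=1}^Km_i\delta_{t_i}$ be a discrete measure, with $m_i>0$, distinct $t_i>0$, and $D(-t_i)>0$. Write
\[
\widehat\mu_*(z)D(z)-P(z)=\frac{Y(z)}{\prod_i(z+t_i)},\qquad\deg Y\le K+N .
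\]
The residues $m_iD(-t_i)$ are positive, so $Y$ has a zero between any two consecutive poles. Choose one zero in each of the $K-1$ gaps and let $Y_1$ be the monic polynomial with these zeros. Then $Y=Y_1v$ with $\deg v\le N+1$.

By interlacing, $Y_1(z)/\prod_i(z+t_i)=\sum_ic_i/(z+t_i)$ with all $c_i>0$. Comparing residues, we find $c_iv(-t_i)=m_iD(-t_i)$. Thus $v(-t_i)>0$ and
\begin{equation}\label{fact}
\widehat\mu_*(x)D(x)-P(x)=v(x)\int\frac{D(-t)\,d\mu_*(t)}{v(-t)(x+t)} .
\end{equation}
Let $\xi\in\C$ be a zero of $v$ and put $\xi'=\min(|\xi|,1)$. For $0<x<1$ and $t=t_i$,
\[
\frac{|x-\xi|}{|t+\xi|}\ge\frac{|x-|\xi||}{t+|\xi|}\ge\frac{|x-\xi'|}{t+\xi'},\qquad\text{and also}\qquad 1\ge\frac{1-x}{t+1}.
\]
The second inequality holds because $(a-x)/(t+a)$ increases with $a$. Take as nodes the numbers $\sqrt{\xi'}$, and add ones until there are $N+1$ of them. Then \eqref{fact} gives
\begin{equation}\label{domin}
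|\widehat\mu_*(x)D(x)-P(x)|\ge|w_\ba(x)|\int\frac{D(-t)\,d\mu_*(t)}{w_\ba(-t)(x+t)},\qquad0<x<1 .
\end{equation}

Now choose a sequence of such discrete measures for which $d\mu_*/(1+t)\to d\mu/(1+t)$ against bounded continuous functions on $(0,\infty)$. Along a subsequence the node systems converge in $[0,1]^{N+1}$. The left side of \eqref{domin} converges. On the right, the integrands are non-negative and converge locally uniformly on $(0,\infty)$. Hence \eqref{domin} holds for $\mu$ with the limiting node system.

Since $D\ge0$ on $(-\infty,1]$, on the real line we can write $D(z)=|T(z)|^2\prod_l(\xi_l-z)$, with a complex polynomial $T$ and real $\xi_l\ge1$. For $0<x<1$ with $D(x)\neq0$ and $t>0$,
\[
\frac{D(-t)}{D(x)}\ge\left|\frac{T(-t)}{T(x)}\right|^2\ge Q(-t)^2 .
\]
Here $Q$ is obtained from $T/T(x)$ by taking the real parts of its coefficients, so $Q(x)=1$. It remains to divide \eqref{domin} by $D(x)$.
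\end{proof}

Corollary \ref{co:local} removes the polynomial $Q$, which carries the poles, from both Lemma \ref{le:pade} and Proposition \ref{pr:dom}. What remains is an extremal problem for the nodes alone.

\subsection{The comparison function}
We use the variable $s\ge0$ defined by
\[
x=x(s):=\cosh^{-2}(s/2).
\]
Then $x'(s)=-x\tanh(s/2)$, and $x(s)\sim4e^{-s}$ as $s\to\infty$. Write the positive nodes of a system $\ba\subset[0,1]$ as $a_j=1/\cosh(s_j/2)$, $s_j\geq0$. Nodes at $0$ do not affect $|B_\ba|$. Since $|(\log x)'|\le1$,
\begin{equation}\label{ratio}
e^{-|s-s_j|/2}\le a_j/\sqrt{x(s)}\le e^{|s-s_j|/2}.
\end{equation}
A direct computation gives
\begin{equation}\label{defb}
b(s):=\big|B_\ba\big(\sqrt{x(s)}\big)\big|=\prod_j\left|\tanh\frac{s-s_j}4\,\tanh\frac{s+s_j}4\right|
=\exp\Big(-\sum_{j,\pm}g(s\pm s_j)\Big),
\end{equation}
where $g(u):=\log\coth(|u|/4)$. We regard $b$ as an even function on $\R$.

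The kernel $g$ is positive and even, and it is convex and decreasing on $(0,\infty)$. It satisfies $g(u)=\log(4/|u|)+O(u^2)$ at $0$ and $g(u)=O(e^{-|u|/2})$ at infinity. Moreover,
\begin{equation}\label{g}
|g'(u)|=\frac1{2\sinh(|u|/2)}\le\frac1{|u|},\qquad\int_\R g(u)\,du=\pi^2 .
\end{equation}

For a positive integer $N$ put
\begin{equation}\label{eps}
L:=\pi\sqrt{2N/\beta},\qquad A:=\pi c\,d^{1/p}4^\beta,\qquad\varepsilon_N:=2\kappa_pA\,L^{1/p}e^{-\beta L}.
\end{equation}
The right side in Theorem \ref{th:markov} is $\varepsilon_{2n}$. Note that $\varepsilon_{N+l}\sim\varepsilon_N$ for each fixed $l$.

The weight in our problem decays like $e^{-\beta s}$. To make the weighted error level on $(0,L)$, we look for a density of nodes $\nu$ with $(g*\nu)(s)\approx\beta(L-|s|)$. In view of \eqref{g} we take
\[
\nu(s):=\frac\beta{\pi^2}(L-|s|)_+,\qquad\cN(s):=\int_0^s\nu(u)\,du .
\]
Then $\cN(L)=N$. For $s\ge0$ we have $|s-u|=s-u+2(u-s)_+$, and $g$ is even. Hence
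\begin{equation}\label{pot}
(g*\nu)(s)\ge\frac\beta{\pi^2}\int_\R g(u)(L-|s-u|)\,du\ge\beta(L-s)-Ce^{-s/2},\qquad s\ge0 .
\end{equation}
Here and below $C$ denotes constants independent of $N$.

\subsection{Prescribed asymptotic behavior}
Let $s_j=L-\pi\sqrt{(2j-1)/\beta}$ for $j=1,\dots,N$. The points $\pm s_j$ are exactly those at which $\cN$ is a half-integer. For $N=2n$ they give the nodes \eqref{nodes}. The discretization of the potential below is in the spirit of \cite{Tot}.

\begin{proposition}\label{pr:presc}
For these nodes,
\[
b(s)=(1+o(1))\,|2\cos\pi\cN(s)|\;e^{-(g*\nu)(s)}\qquad\text{as }L-s\to\infty,
\]
uniformly in $N$ and in $s\ge0$.
\end{proposition}

\begin{proof}
Both sides vanish if $s$ is one of the $s_j$, so assume that it is not. Let $\Delta(u):=\lfloor\cN(u)+\frac12\rfloor-\cN(u)$. Then $|\Delta|\le\frac12$, and $\Delta=0$ wherever $\cN$ is an integer. The measure $d\Delta$ is the sum of the unit masses at the points $\pm s_j$ minus $\nu\,du$. By \eqref{defb}, we have to show that
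\begin{equation}\label{goal}
\int_\R g(s-u)\,d\Delta(u)=-\log|2\cos\pi\cN(s)|+o(1).
\end{equation}

Put $\ell=L-s$ and $v=\nu(s)=\beta\ell/\pi^2$. On $J=[s-\ell/2,s+\ell/2]$ we have $v/2\le\nu\le3v/2$. Fix an integer $T\ge2$ and let
\[
J_0=\{u:|\cN(u)-\lfloor\cN(s)\rfloor|\le T\}.
\]
For large $\ell$, this is a subinterval of $J$. Its endpoints lie at a distance between $T/(3v)$ and $4T/v$ from $s$, and $\Delta$ vanishes at them. In the rest of the proof, $o(1)$ refers to $\ell\to\infty$ with $T$ fixed.

On $J_0$ we have $\nu=(1+o(1))v$, so uniformly
\[
g(s-u)=\log(4v)-\log|\cN(u)-\cN(s)|+o(1).
\]
On $J_0$ the measure $d\Delta$ has total mass $0$ and total variation $4T$. With $\theta=\cN(s)-\lfloor\cN(s)\rfloor$, we get
\[
\int_{J_0}g(s-u)\,d\Delta(u)=-\sum_{j=1}^T\log\left|(j-\tfrac12)^2-\theta^2\right|+\int_{-T}^T\log|y-\theta|\,dy+o(1).
\]
The last integral is $2T\log T-2T+O(1/T)$. The product formula for the cosine and Stirling's formula give
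\[
\prod_{j=1}^T\left|(j-\tfrac12)^2-\theta^2\right|=|\cos\pi\theta|\,\frac{\Gamma(T+\frac12)^2}\pi\,e^{O(1/T)}=|2\cos\pi\theta|\,T^{2T}e^{-2T+O(1/T)} .
\]
So $J_0$ contributes $-\log|2\cos\pi\cN(s)|+O(1/T)+o(1)$.

On $\R\setminus J_0$, integration by parts produces no boundary terms and leaves $\int g'(s-u)\Delta(u)\,du$. The part of this integral outside $J$ is at most $g(\ell/2)=o(1)$ in modulus.

On $J\setminus J_0$ we use the identity $\Delta=-(\Delta^2/2)'/\nu$, in which $\Delta^2/2$ is a Lipschitz function bounded by $1/8$. On each of the two components of $J\setminus J_0$, the function $g'(s-u)$ is monotone and, by \eqref{g}, bounded by $3v/T$. The supremum and the total variation of $1/\nu$ there are $O(1/v)$. Hence the supremum and the total variation of $g'(s-u)/\nu(u)$ are $O(1/T)$. A second integration by parts shows that $J\setminus J_0$ contributes $O(1/T)$.

The implied constants do not depend on $T$, and $T$ is arbitrary. This proves \eqref{goal}.
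\end{proof}

\subsection{The upper estimate}

\begin{proposition}\label{pr:up}
Let $N=2n$, and let $r_n$ be the approximant of Lemma \ref{le:pade} for the nodes \eqref{nodes}. Then
\[
\limsup_n\|\widehat\mu-r_n\|_{L^p(\sigma)}/\varepsilon_{2n}\le1 .
\]
\end{proposition}

\begin{proof}
Write $e=\widehat\mu-r_n$. Fix an integer $m>\alpha+1$ and a number $\vartheta$ with $\max(0,-\alpha)<\vartheta<\min(1,\gamma)$. Such a number exists by i).

\emph{Step 1: a bound on the whole interval.} We show that, for $N>m$ and $x=x(s)$,
\begin{equation}\label{crude}
|e(x)|\le C\,b(s)\,\xi^\alpha(\xi/x)^\vartheta,\qquad\xi:=\max(x,x(L)).
\end{equation}
The points $s_j$ divide $[0,L]$ into intervals of bounded length. So there are $m+1$ of them within a distance $C_1=C_1(m,\beta)$ of $\min(s,L)$. Remove $m$ of these from $\ba$. The removed nodes satisfy $a_j^2\asymp\xi$, by \eqref{ratio}. Let $H^*$ and $B^*$ be the polynomial and the Blaschke product of the remaining nodes.

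If $s\le L$, the last of the $m+1$ nodes gives $|B^*(\sqrt x)|\le\tanh(C_1/4)$. If $s>L$, then $\sqrt x$ is smaller than every node, so $B^*(\sqrt x)>0$. In both cases $1+B^*(\sqrt x)$ is bounded below by a positive constant.

Take $Q(y^2)=H^*(y)+H^*(-y)$ in Lemma \ref{le:pade}. Then $Q(x)=H^*(\sqrt x)(1+B^*(\sqrt x))$ and $|Q(-t)|\le2|H^*(i\sqrt t)|$. By \eqref{wH}, with the product taken over the removed nodes,
\[
|e(x)|\le C\,b(s)\int\prod_j\frac{(\sqrt x+a_j)^2}{t+a_j^2}\,\frac{d\mu(t)}{x+t}
\le C\,b(s)\,x^{-\vartheta}\int\left(\frac\xi{\xi+t}\right)^mt^{\vartheta-1}d\mu(t).
\]
Here we used $x+t\ge x^\vartheta t^{1-\vartheta}$. Since $0<\alpha+\vartheta<m$, condition i) shows that a neighborhood of the origin contributes $O(\xi^{\alpha+\vartheta})$ to the last integral. The rest contributes $O(\xi^m)$. This proves \eqref{crude}.

\emph{Step 2: the main part.} Below, $\epsilon(M)$ denotes quantities that are independent of $N$ and tend to $0$ as $M\to\infty$. We claim that
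\begin{equation}\label{sharp}
|e(x(s))|\le(2+\epsilon(M))\,\pi c\,x(s)^\alpha b(s),\qquad M\le s\le L-M .
\end{equation}
It is enough to check this along any sequence of pairs $(N,s)$ with $s\to\infty$ and $L-s\to\infty$. Along such a sequence $x(s)\to0$ and $\nu(s)\to\infty$. By \eqref{ratio}, the systems $\ba/\sqrt{x(s)}$ accumulate at $1$. So Lemma \ref{le:pade} and Corollary \ref{co:local}(c) give \eqref{sharp}.

For $s\ge M$, condition i) gives $d\sigma\le(1+\epsilon(M))\,d\cdot(4e^{-s})^{p\gamma}ds$. Combining this with \eqref{sharp}, Proposition \ref{pr:presc}, and \eqref{pot}, we obtain
\[
\int_{M\le s\le L-M}|e|^pd\sigma\le(1+\epsilon(M))(2A)^pe^{-p\beta L}\int_M^{L-M}|2\cos\pi\cN(s)|^pds .
\]
The function $|2\cos\pi y|^p-\kappa_p^p$ has a bounded primitive. On $[M,L-M]$ the function $1/\nu$ is monotone and $O(1/M)$. Integration by parts shows that the last integral is at most $\kappa_p^pL+O(1/M)$.

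\emph{Step 3: the ends.} Fix a large $M$ and let $L\geq2M$. For $0\le s\le M$, the estimates \eqref{crude} and \eqref{pot} and Proposition \ref{pr:presc} give $|e|\le C_Me^{-\beta L}$. Since $\sigma$ is finite, this range contributes $O_M(e^{-p\beta L})$.

For $s\ge L-M$, use \eqref{crude} with $b\le1$. Since $\gamma>\vartheta$, this range contributes at most
\[
C\int_{x(L)}^{x(L-M)}x^{p\beta-1}dx+C\,x(L)^{p(\alpha+\vartheta)}\int_0^{x(L)}x^{p(\gamma-\vartheta)-1}dx=O_M(e^{-p\beta L}).
\]
Both contributions are $o(\varepsilon_N^p)$, because $\varepsilon_N^p\asymp Le^{-p\beta L}$. Let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The lower estimate}

\begin{proposition}\label{pr:low}
Let $P_N$ and $D_N\not\equiv0$ be real polynomials of degree at most $N$, with $D_N\ge0$ on $(-\infty,1]$. Then
\[
\liminf_N\|\widehat\mu-P_N/D_N\|_{L^p(\sigma)}/\varepsilon_N\ge1 .
\]
\end{proposition}

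\begin{proof}
Write $e=\widehat\mu-P_N/D_N$ and $\|e\|=\|e\|_{L^p(\sigma)}$. It suffices to consider a subsequence along which $\|e\|\le2\varepsilon_N$. Let $\ba$ be the node system of Proposition \ref{pr:dom}, and let $b$ be given by \eqref{defb}. Define $V$ and $\psi$ by
\[
V(s):=\pi S(x(s))\big(\sigma'(x(s))|x'(s)|\big)^{1/p}=:A\,e^{-\beta s+\psi(s)},\qquad s>0 .
\]
By i) and \eqref{Sasym}, $\psi(s)\to0$ as $s\to\infty$. Since $|dx|=x\sqrt{1-x}\,ds$, condition ii) shows that $\psi$ is integrable on each bounded interval $(0,s_0)$. Proposition \ref{pr:dom} and Corollary \ref{co:local}(a) give
\begin{equation}\label{first}
\|e\|^p\ge\int_0^\infty(Vb)^p\,ds .
\end{equation}

\emph{Step 1: there are many nodes near each point of $I:=[\sqrt L,L-\sqrt L]$.} For $s\in I$ and large $N$, inequality \eqref{first} gives
\[
\int_s^{s+1}b^p\le CLe^{-p\beta(L-s)}\le CLe^{-p\beta\sqrt L}.
\]
By Jensen's inequality, $\int_s^{s+1}\log(1/b)\ge\beta\sqrt L-p^{-1}\log(CL)$. On the other hand, $g(u+s_j)\le g(u-s_j)$ for $u\ge0$, so \eqref{defb} gives $\int_s^{s+1}\log(1/b)\le C\sum_je^{-|s-s_j|/2}$. Therefore
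\begin{equation}\label{many}
\inf_{s\in I}\sum_je^{-|s-s_j|/2}\to\infty .
\end{equation}

\emph{Step 2: the factor $2$.} By \eqref{ratio} and \eqref{many}, $\Lambda(\ba/\sqrt{x(s)})\to\infty$ uniformly for $s\in I$. Also $x(s)\to0$ uniformly on $I$. Corollary \ref{co:local}(b) applies to every sequence of points of $I$. Hence there are $\delta_N\in[0,1]$, $\delta_N\to0$, such that
\[
|e(x(s))|\ge(2-\delta_N)\,\pi S(x(s))\,b(s)
\]
for all $s\in I$ with $D_N(x(s))\ne0$. Let $W(s)=(2-\delta_N)V(|s|)$ if $|s|\in I$, and $W(s)=V(|s|)$ otherwise. Then \eqref{first} improves to
\begin{equation}\label{second}
2\|e\|^p\ge\int_\R(Wb)^p\,ds,
\end{equation}
and we have
\begin{equation}\label{logW}
\log W(s)=\log A-\beta|s|+\psi(|s|)+\log(2-\delta_N)\mathbf 1_I(|s|).
\end{equation}

\emph{Step 3: the factor $\kappa_p$.} Fix $u\in\R$. The substitution $s=u+4\log|\tau|$ takes $\omega$ to the probability measure $\rho(s-u)\,ds$, where
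\[
\rho(s):=\frac1{4\pi\cosh(s/4)} .
\]
Let $c_l$ run over the numbers $e^{(\pm s_j-u)/4}$, and let $\mathbf c$ be the node system in which each $c_l$ is taken twice. Put $Q(z)=\prod_l(z+c_l^2)$ and $W^u(\tau)=W(u+4\log|\tau|)$. By \eqref{defb}, the function
\[
\varphi(y)=\frac{Q(y^2)}{H_{\mathbf c}(y)}=\prod_l\frac{y^2+c_l^2}{(y+c_l)^2}
\]
satisfies $|\varphi(i\tau)|=b(u+4\log|\tau|)$. It has no zeros or poles in $\re y>0$, so equality holds for it in \eqref{jensen}. With $K(u):=K_p(\mathbf c,Q,W^u)$, this means that
\begin{equation}\label{local}
\big(\rho*(Wb)^p\big)(u)=K(u)^p\exp\big(p\,(\rho*\log(Wb))(u)\big).
\end{equation}
The function $K$ is even, and $K\ge1$ by Theorem \ref{th:lower}.

Now let $N\to\infty$ with $u\in I':=[2\sqrt L,L-2\sqrt L]$. Then $\Lambda(\mathbf c)\ge\sum_je^{-|u-s_j|/4}\to\infty$, by \eqref{many}. The distance from $u$ to the complement of $I$ tends to infinity, $\rho$ decays exponentially, and $\psi$ is locally integrable and tends to $0$. So \eqref{logW} shows that
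\[
\log W(u+s)-\log(2A)+\beta u\to-\beta s\qquad\text{in }L^1(\rho(s)\,ds).
\]
Hence $\log(W^u/\sG(W^u))\to-4\beta\log|\tau|$ in $L^1(\omega)$. Theorem \ref{th:lower} applies to every sequence of points $u\in I'$, and therefore
\begin{equation}\label{K}
\liminf_N\ \inf_{u\in I'}K(u)\ge\kappa_p .
\end{equation}

\emph{Step 4: averaging over the scales.} Integrate \eqref{local} over $u\in(-L,L)$. Using \eqref{second}, $\int\rho=1$, and Jensen's inequality, we get
\begin{equation}\label{avg}
\|e\|\ge L^{1/p}\exp\left(\frac1{2L}\int_{-L}^L\big(\log K+\rho*\log W+\rho*\log b\big)\,du\right).
\end{equation}
We estimate the three means separately.

By \eqref{K} and $K\ge1$, the mean of $\log K$ is at least $\log\kappa_p-o(1)$.

For the second mean, note that $(\rho*|\cdot|)(u)=|u|+O(e^{-|u|/4})$. The function $\rho*\psi(|\cdot|)$ is bounded and tends to $0$ at infinity. The mean of $\rho*\mathbf 1_I(|\cdot|)$ tends to $1$. By \eqref{logW}, the mean of $\rho*\log W$ is $\log(2A)-\beta L/2+o(1)$.

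Finally, $\log b\le0$ and there are at most $N+1$ nodes. By \eqref{defb}, \eqref{g}, and \eqref{eps},
\[
\frac1{2L}\int_{-L}^L\rho*\log b\,du\ge\frac1{2L}\int_\R\log b\,ds\ge-\frac{\pi^2(N+1)}L=-\frac{\beta L}2-\frac{\pi^2}L .
\]
Substituting these estimates in \eqref{avg} gives $\|e\|\ge(1-o(1))\,2\kappa_pA\,L^{1/p}e^{-\beta L}=(1-o(1))\varepsilon_N$.
\end{proof}

\subsection{Proof of Theorem \ref{th:markov}}
The upper estimate is Proposition \ref{pr:up}. For the lower estimate, let $r=P/Q\in\mathcal R_n$ have complex coefficients. On the real line,
\[
\re r=\frac{\re(P\overline Q)}{|Q|^2}.
\]
This is a quotient of real polynomials of degree at most $2n$, and its denominator is non-negative. Since $|\widehat\mu-r|\ge|\widehat\mu-\re r|$ on $(0,1]$, Proposition \ref{pr:low} with $N=2n$ gives $R_n(\widehat\mu;L^p(\sigma))\ge(1-o(1))\varepsilon_{2n}$. The approximants in Proposition \ref{pr:up} are real, so the theorem also holds for $R_n^\R$. \hfill$\Box$

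\subsection{Proof of Theorem \ref{th:power}}
Let $\alpha\notin\Z$ and $k=\lceil\alpha\rceil$. Then $-1<\alpha-k<0$ and
\begin{equation}\label{repr}
x^\alpha=x^k\,\widehat\mu(x),\qquad d\mu(t)=\frac{|\sin\pi\alpha|}\pi\,t^{\alpha-k}dt .
\end{equation}
With $d\sigma=x^{kp}dx$, we have $\|x^\alpha-r\|_{L^p[0,1]}=\|\widehat\mu-x^{-k}r\|_{L^p(\sigma)}$. Conditions i) and ii) hold with
\[
c=|\sin\pi\alpha|/\pi,\qquad d=1,\qquad\gamma=k+1/p>0,
\]
and with $\alpha-k$ in place of $\alpha$. The sum of the two exponents is $\alpha+1/p=\beta$. Multiplication by $x^{\pm k}$ changes the degree by at most $|k|$, and $\varepsilon_{N+l}\sim\varepsilon_N$. So \eqref{main1} follows from Theorem \ref{th:markov}.

If $\alpha\in\Z$, we have $x^\alpha\log x=x^\alpha(x-1)\widehat\mu(x)$ with $d\mu=dt/(1+t)$. Apply the same argument with $d\sigma=x^{\alpha p}(1-x)^pdx$. Now $c=d=1$, the exponent of $\mu$ is $0$, and $\gamma=\beta$. \hfill$\Box$

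\subsection{Proof of Theorem \ref{th:abs}}
Let $f(z)=|z|^\alpha(\sgn z)^j$, $\alpha_1=(\alpha-j)/2$, and $k=\lceil\alpha_1\rceil$. Let $\mu$ be given by \eqref{repr} with $\alpha_1$ in place of $\alpha$, and let $d\sigma=x^{kp+(jp-1)/2}dx$. For any rational function $r_1$, the substitution $x=z^2$ gives
\begin{equation}\label{sub}
\|f(z)-z^jr_1(z^2)\|_{L^p[-1,1]}=\|\widehat\mu-x^{-k}r_1\|_{L^p(\sigma)} .
\end{equation}
Conditions i) and ii) hold with
\[
c=|\sin\pi\alpha_1|/\pi,\qquad d=1,\qquad\gamma=k+j/2+1/(2p)>0,
\]
and the sum of the exponents is $(\alpha_1-k)+\gamma=\beta/2$. Let $\varepsilon_N$ be defined by \eqref{eps} for these data, so with $\beta/2$ in place of $\beta$. Then $\varepsilon_n$ is exactly the right side in Theorem \ref{th:abs}.

For the upper estimate, take in \eqref{sub} the function $r_1=x^kr_l$, where $r_l$ is the approximant of Proposition \ref{pr:up} and $l=\lfloor(n-1)/2\rfloor-|k|$. Then $z^jr_1(z^2)\in\mathcal R_n$, and the error is at most $(1+o(1))\varepsilon_{2l}\sim\varepsilon_n$.

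For the lower estimate, let $r=P/Q\in\mathcal R_n$ be real and irreducible, with $f-r\in L^p[-1,1]$. Since $p\ge1$, the polynomial $Q$ has no zeros on $[-1,1]$. By the parity of $f$ and the triangle inequality, the error does not increase when $r$ is replaced by
\[
\frac{r(z)+(-1)^jr(-z)}2=z^j\,\frac{P_1(z^2)}{D(z^2)},\qquad D(z^2):=Q(z)Q(-z).
\]
Here $P_1$ and $D$ are real and of degree at most $n$. Moreover $D>0$ on $[0,1]$, and $D(-t)=|Q(i\sqrt t)|^2\ge0$ for $t>0$. We can write
\[
x^{-k}\,\frac{P_1}D=\frac{x^{2|k|-k}P_1}{x^{2|k|}D},
\]
and this quotient satisfies the hypotheses of Proposition \ref{pr:low} with $N=n+3|k|$. By \eqref{sub}, the error is at least $(1-o(1))\varepsilon_{n+3|k|}\sim\varepsilon_n$. \hfill$\Box$

\end{document}
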